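\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Xs}{\mathsf X}
\newcommand{\LV}{\mathcal L_{V^\beta}}
\newcommand{\one}{\mathbf 1}

\title{Kernel variance estimators for adaptive Markov chains:\\ a short proof by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Atchad\'e's $L^p$ bound for kernel estimators of the asymptotic variance of an adaptive Markov chain. It rests on one telescoping sum and on the inequalities of Doob and Burkholder. The kernel need not be smooth or compactly supported, and the bound improves when the kernel is flat at the origin. The same estimates give almost sure convergence, in a form that contains both of Atchad\'e's strong consistency theorems.
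\end{abstract}

\section{Introduction}

An adaptive Markov chain Monte Carlo algorithm tunes its transition kernel while it runs. Its output $\{X_n,n\ge0\}$ is used to approximate an integral $\pi(h)$ by the average of $h(X_1),\dots,h(X_n)$. To attach a standard error to this average one computes a kernel estimator
\[
\Gamma_n^2(h)=\sum_{|k|<n}w(kb_n)\gamma_n(k),
\]
in which the sample autocovariances $\gamma_n(k)$ are weighted by means of a kernel $w$ and a bandwidth $b_n$. The process is in general neither stationary nor Markov, so the classical theory of these estimators does not apply directly.

Atchad\'e \cite{At} showed, under geometric ergodicity and diminishing adaptation, that $\Gamma_n^2(h)$ is close to the normalized quadratic variation of the martingale that approximates $\sum_{k\le n}(h(X_k)-\pi(h))$. His main result, Theorem 4.1 of \cite{At}, gives a rate in $L^p$ for the difference. His Theorems 4.2 and 4.3 give almost sure convergence, under an extra growth condition on $h$ and an extra smoothness condition on $w$, respectively. The proofs occupy a separate supplement. Following Wu and Shao \cite{WS}, they pass through a martingale approximation of the periodogram, and they include a strong law for martingale arrays.

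We prove all three theorems by a direct argument. For kernels with $1-w(x)=O(|x|^q)$ we obtain the $L^p$ rate
\[
b_n^q+n^{-1+(1/2)\vee(1/p)}\,b_n^{-1/2},
\]
and the case $q=1$ contains Theorem 4.1 of \cite{At}. Almost sure convergence follows without either of the two extra conditions.

Other methods are available for chains that do not adapt. Strong approximation is used in \cite{FJ,VFJ}. Closer to the present paper, Atchad\'e and Cattaneo \cite{AC} decompose quadratic forms of a Markov chain by a bivariate Poisson equation and summation by parts. Moulines, Naumov and Samsonov \cite{MNS} make the constants in that method explicit for overlapping batch means. In our notation, the remainder bounds of \cite{AC,MNS} are at best of order $b_n^{1/2}$, whereas the theorem of \cite{At} requires order $b_n$. For stationary time series with four moments, the $L^2$ rate $b_n^q+(nb_n)^{-1/2}$ goes back to Parzen \cite{Pa}; see also \cite{An,Ya}, and see \cite{LW} for stationary causal processes with fewer moments.

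The idea of the proof is as follows. In a product $h(X_i)h(X_j)$ with $i<j$, we leave the earlier factor alone. We write the later factor as the forecast made of it at time $i$, plus the revisions of that forecast at times $i+1,\dots,j$. Each forecast is computed as if adaptation stopped when it is made. The initial forecasts produce the main term. The revisions are almost martingale differences, and they are multiplied only by quantities from their past. The ingredients are familiar. Expansion in forecast revisions is McLeish's device for mixingales \cite{Mc} (see \cite{Ha91} for $L^p$ versions), and related projections are used in \cite{LW,WS}. Hansen \cite{Ha92} approximates only the later factor of a product in his work on stochastic integrals. The separation of a martingale term from an adaptation term is standard in adaptive MCMC \cite{AM}. Our contribution is to combine these so that neither Fourier analysis nor summation by parts is needed.

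Section \ref{sec:chains} recalls the setting. Section \ref{sec:results} states the results and derives the theorems of \cite{At} from them. The proofs are in Section \ref{sec:proofs}, apart from one routine estimate, which is proved in the Appendix. No result of \cite{At} is used.

Our notation is as follows. For a Markov kernel $P$, $Pf(x)=\int P(x,dy)f(y)$, and $P^0$ is the identity. For a function $W\ge1$ we put $|f|_W=\sup|f|/W$, and $\mathcal L_W$ consists of the measurable $f$ with $|f|_W<\infty$. We write $\|Z\|_p$ for the $L^p$ norm of a random variable and $|a|_2$ for the $\ell^2$ norm of a sequence. The symbols $\wedge$ and $\vee$ denote minimum and maximum. Empty sums are zero.

\section{Adaptive Markov chains}\label{sec:chains}

Let $\{P_\theta,\theta\in\Theta\}$ be Markov kernels on a measurable space $\Xs$, jointly measurable in $(\theta,x)$, with a common invariant probability $\pi$. Let $\{(X_n,\theta_n),n\ge0\}$ be a process in $\Xs\times\Theta$ with natural filtration $\{\F_n\}$. We call $\{X_n\}$ an \emph{adaptive Markov chain} if the conditional law of $X_{n+1}$ given $\F_n$ is $P_{\theta_n}(X_n,\cdot)$ for every $n$. We work under the following two assumptions from \cite{At}.

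\begin{description}
\item[A1:] There are a measurable $V:\Xs\to[1,\infty)$ with $\E V(X_0)<\infty$ and constants $\lambda\in(0,1)$, $K<\infty$ such that
\begin{equation}\label{drift}
P_\theta V\le\lambda V+K,\qquad\theta\in\Theta.
\end{equation}
Moreover, to each $\beta\in(0,1]$ there correspond $C<\infty$ and $\rho_0\in(0,1)$ with
\begin{equation}\label{ergo}
|P_\theta^nf-\pi(f)|_{V^\beta}\le C\rho_0^n\,|f|_{V^\beta},
\qquad f\in\LV,\ \theta\in\Theta,\ n\ge0.
\end{equation}

\item[A2:] Put $D_\beta(\theta,\theta')=\sup\{|P_\theta f-P_{\theta'}f|_{V^\beta}:|f|_{V^\beta}\le1\}$. There are $\eta\in[0,1/2)$ and $\alpha>1/2$ such that, for each $\beta\in[0,1]$ and some $C<\infty$,
\begin{equation}\label{dimin}
D_\beta(\theta_{n-1},\theta_n)\le Cn^{-\alpha}V^\eta(X_n)\quad\text{a.s.},\qquad n\ge1.
\end{equation}
\end{description}

A Markov chain satisfies A2 with $\eta=0$. For the verification of A1--A2 for the adaptive Metropolis algorithm, see \cite{AM} and \cite[Section 4.1]{At}.

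For $h\in\LV$, the bound \eqref{ergo} allows us to define
\[
g_\theta=\sum_{\ell\ge0}\bigl(P_\theta^\ell h-\pi(h)\bigr),
\qquad
G_\theta(x,y)=g_\theta(y)-P_\theta g_\theta(x).
\]
The variables $G_t=G_{\theta_{t-1}}(X_{t-1},X_t)$ are the increments of the martingale mentioned in the Introduction.

\section{Asymptotic variance estimation}\label{sec:results}

With $\pi_n(h)=n^{-1}\sum_{j=1}^nh(X_j)$, the sample autocovariances are
\[
\gamma_n(\pm k)=\frac1n\sum_{j=1}^{n-k}\bigl(h(X_j)-\pi_n(h)\bigr)\bigl(h(X_{j+k})-\pi_n(h)\bigr),
\qquad0\le k<n.
\]
Throughout, $\{b_n\}$ is a nonincreasing sequence of positive numbers. The quantity to be bounded is
\[
\Delta_n=\Gamma_n^2(h)-\frac1n\sum_{t=1}^nG_t^2.
\]
The kernels considered in \cite{At} are those satisfying A3 below. For the $L^p$ bound we need only condition W$(q)$, for some $q>0$.

\begin{description}
\item[A3:] The kernel $w$ is even, vanishes outside $(-1,1)$, has $w(0)=1$, and is of class $C^2$ on $[0,1]$.
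\item[W$(q)$:] The kernel $w$ is even and, for some $C<\infty$ and all $x\in\R$,
\[
|w(x)|\le C(1+|x|)^{-1},\qquad|1-w(x)|\le C|x|^q.
\]
\end{description}

A kernel satisfying A3 is Lipschitz on $\R$ and compactly supported, so it satisfies W$(1)$.

\begin{theorem}\label{thm:Lp}
Assume \textup{A1}, \textup{A2} and \textup{W}$(q)$. Let $\beta\in(0,1/2-\eta)$ and $h\in\LV$. Let $p>1$ satisfy $2p(\beta+\eta)\le1$, and put $s=(1/2)\vee(1/p)$. Then, for some $C<\infty$,
\begin{equation}\label{main}
\|\Delta_n\|_p\le C\bigl(b_n^q+n^{s-1}b_n^{-1/2}\bigr),\qquad n\ge1.
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{pf:Lp}.
\end{proof}

\begin{corollary}[Theorem 4.1 of \cite{At}]\label{cor}
Assume \textup{A1--A3}, and let $h\in\LV$ with $\beta\in(0,1/2-\eta)$. There is a decomposition $\Delta_n=Q_n+D_n+\varepsilon_n$ such that, for every $p>1$ with $2p(\beta+\eta)\le1$,
\[
\|Q_n\|_p\le C\bigl(b_n+n^{-\alpha}b_n^{-1+\alpha}+n^{s-1}b_n^{-1/2}\bigr),\qquad
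\|D_n\|_p\le Cb_n,\qquad
\|\varepsilon_n\|_p\le\frac{C}{nb_n}.
\]
In particular, $\Delta_n\to0$ in $L^p$ when $b_n\to0$ and $n^{s-1}b_n^{-1/2}\to0$.
\end{corollary}

\begin{proof}
By \eqref{main} with $q=1$, the whole of $\Delta_n$ obeys the bound required of $Q_n$. Take $Q_n=\Delta_n$ and $D_n=\varepsilon_n=0$.
\end{proof}

\begin{remark}
The condition $b_n\to0$ in the last assertion is tacit in \cite{At}. It cannot be omitted, because $b_n\equiv1$ gives the sample variance. Two standing conditions of \cite{At} are not needed here: $b_n^{-1}=O(n^{1/2})$, and
\begin{equation}\label{slow}
b_{n-1}-b_n=O(b_n/n).
\end{equation}
\end{remark}

We do use \eqref{slow} for almost sure convergence.

\begin{theorem}\label{thm:as}
Assume \textup{A1} and \textup{A2}, and let $\beta,h,p,s$ be as in Theorem \ref{thm:Lp}. Let $w$ be an even Lipschitz function that vanishes outside $(-1,1)$, with $w(0)=1$. If \eqref{slow} holds and
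\begin{equation}\label{summable}
\sum_{n\ge1}\frac1n\bigl(b_n+n^{s-1}b_n^{-1/2}\bigr)<\infty,
\end{equation}
then $\Delta_n\to0$ almost surely.
\end{theorem}

\begin{proof}
See Section \ref{pf:as}.
\end{proof}

\begin{remark}
This contains both almost sure theorems of \cite{At}, whose hypotheses include A3 and \eqref{slow}. Theorem 4.2 there assumes $\beta+\eta<1/4$ and $b_n\propto n^{-\delta}$ with $2(\beta+\eta)<\delta<1/2$. In that case $p=2$ is admissible, and \eqref{summable} holds for every $\delta\in(0,1)$. Theorem 4.3 there assumes that $w$ is $C^{r+1}$ on $[0,1]$ for some $r\ge2$ and that four series converge. Two of them are $\sum n^{s-2}b_n^{-1/2}$ and $\sum b_n^{(r-1)p}$. By H\"older's inequality, convergence of the latter implies $\sum b_n/n<\infty$, so \eqref{summable} holds again.
\end{remark}

\subsection{Choice of the kernel and the bandwidth}

The two terms in \eqref{main} balance at $b_n\propto n^{-2(1-s)/(2q+1)}$. For $q=1$ this is the bandwidth proposed in \cite{At}, and it gives $\|\Delta_n\|_p=O(n^{-1/3})$ for admissible $p\ge2$. The Parzen kernel and the quadratic spectral kernel satisfy W$(2)$. For these, $b_n\propto n^{-1/5}$ gives $\|\Delta_n\|_p=O(n^{-2/5})$ for the same $p$, as in the stationary theory \cite{An,Pa}. The rectangular kernel satisfies W$(q)$ for every $q$. The quadratic spectral and rectangular kernels are both excluded by A3.

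\subsection{Discussion}

The usual martingale approximation writes each factor of $h(X_i)h(X_j)$ as a martingale difference plus a telescoping term, and then sums by parts. This brings in first and second differences of the weights. It also creates cross terms in which the martingale difference is the \emph{earlier} factor. These do not form a martingale, and the triangle inequality bounds them only by $b_n^{1/2}$. No such terms arise below, because the earlier factor is kept whole and the later one is expanded back only to time $i$.

As in \cite{At}, our results compare $\Gamma_n^2(h)$ with $n^{-1}\sum_{t\le n}G_t^2$. The limit of that average may be random. Its identification is a separate question, treated in \cite[Section 3]{At}.

\section{Proofs}\label{sec:proofs}

Subtracting a constant from $h$ does not change $\Delta_n$, so we assume $\pi(h)=0$. Fix an integer $N\ge1$. For random variables indexed by $n$ we write
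\[
\|Z_n\|_u^*=\Bigl\|\max_{1\le n\le N}|Z_n|\Bigr\|_u .
\]
The maximum is needed only for Theorem \ref{thm:as}. Constants $C$ may change from line to line, but never depend on $N$ or on a time or lag index. Bounding a maximum by a sum gives
\begin{equation}\label{maxsum}
\|Z_n\|_p^*\le N^{1/p}\max_{n\le N}\|Z_n\|_p\le N^s\max_{n\le N}\|Z_n\|_p .
\end{equation}

The one result we quote is the following. For $u>1$ and martingale differences $d_t\in L^u$,
\begin{equation}\label{burk}
\Bigl\|\sum_{t=1}^nd_t\Bigr\|_u^*\le C_u\Bigl(\sum_{t=1}^N\|d_t\|_u^{u\wedge2}\Bigr)^{1/(u\wedge2)} .
\end{equation}
Indeed, the inequalities of Doob and Burkholder \cite[Theorems 2.2 and 2.10]{HH} bound the left side by $C_u\|(\sum_{t\le N}d_t^2)^{1/2}\|_u$. One then uses Minkowski's inequality in $L^{u/2}$ if $u\ge2$, and the subadditivity of $x^{u/2}$ if $u<2$.

\subsection{The telescoping sum}

For $\ell\ge0$ define the observations, forecasts and revisions
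\[
Y_t=h(X_t),\qquad H_{t,\ell}=P_{\theta_t}^\ell h(X_t),\qquad\xi_{t,\ell}=H_{t,\ell}-H_{t-1,\ell+1},
\]
the first two for $t\ge0$ and the last for $t\ge1$. Since $H_{j,0}=Y_j$,
\begin{equation}\label{tele}
Y_j=H_{i,j-i}+\sum_{t=i+1}^j\xi_{t,j-t},\qquad0\le i<j.
\end{equation}
Split $\xi_{t,\ell}=d_{t,\ell}+r_{t,\ell}$, where
\[
d_{t,\ell}=P_{\theta_{t-1}}^\ell h(X_t)-P_{\theta_{t-1}}^{\ell+1}h(X_{t-1}),
\qquad
r_{t,\ell}=\bigl(P_{\theta_t}^\ell-P_{\theta_{t-1}}^\ell\bigr)h(X_t).
\]
By the definition of an adaptive chain, $\E(d_{t,\ell}\mid\F_{t-1})=0$. Assumptions A1--A2 enter only through Lemma \ref{lem:basic}, which gives a $\rho\in(0,1)$ such that
\begin{equation}\label{basic}
\|H_{t,\ell}\|_{2p}\le C\rho^\ell,\qquad
\|d_{t,\ell}\|_{2p}\le C\rho^\ell,\qquad
\|r_{t,\ell}\|_{2p}\le C\rho^\ell t^{-\alpha}.
\end{equation}
In particular, the series over lags that appear below converge absolutely almost surely.

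\begin{lemma}\label{lem:sums}
\textup{(a)} For real numbers $c=(c_1,\dots,c_N)$,
\[
\Bigl\|\sum_{j=1}^nc_jY_j\Bigr\|_{2p}^*\le C|c|_2 .
\]
\textup{(b)} For $\F_{t-1}$-measurable random variables $Z_t\in L^{2p}$ and $\ell\ge0$,
\[
\Bigl\|\sum_{t=1}^nZ_t\xi_{t,\ell}\Bigr\|_p^*\le C\rho^\ell N^s\max_{t\le N}\|Z_t\|_{2p} .
\]
The constants do not depend on $c$ or on $\{Z_t\}$.
\end{lemma}

\begin{proof}
(a) By \eqref{tele} with $i=0$,
\[
\sum_{j=1}^nc_jY_j=\sum_{j=1}^nc_jH_{0,j}+\sum_{\ell=0}^{N-1}\sum_{t=1}^{n-\ell}c_{t+\ell}(d_{t,\ell}+r_{t,\ell}).
\]
For each $\ell$ apply \eqref{burk} with $u=2p$ to the terms in $d_{t,\ell}$, and use the triangle inequality for the rest. By \eqref{basic}, the norm in question is at most
\[
C\sum_{j=1}^N|c_j|\rho^j+C\sum_{\ell=0}^{N-1}\rho^\ell\Bigl(|c|_2+\sum_{t=1}^{N-\ell}|c_{t+\ell}|t^{-\alpha}\Bigr).
\]
Since $\sum t^{-2\alpha}<\infty$, the Cauchy--Schwarz inequality bounds this by $C|c|_2$.

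(b) Let $z=\max_{t\le N}\|Z_t\|_{2p}$. The $Z_td_{t,\ell}$ are martingale differences of $L^p$ norm at most $C\rho^\ell z$. By \eqref{burk} with $u=p$, they contribute at most $C\rho^\ell zN^s$. The terms $Z_tr_{t,\ell}$ contribute at most $C\rho^\ell z\sum_{t\le N}t^{-\alpha}\le C\rho^\ell zN^{1/2}$, and $1/2\le s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lp}}\label{pf:Lp}

Let $n\le N$, and let $a=a^{(n)}$ be the sequence $a_k=w(kb_n)$, $k\ge1$. By W$(q)$,
\begin{equation}\label{weights}
|a|_2^2\le C\int_0^\infty\frac{dx}{(1+b_nx)^2}=\frac C{b_n},
\qquad|1-a_k|\le Cb_n^qk^q .
\end{equation}
Define $E_n$, the effect of centering at the sample mean, by
\[
n\Gamma_n^2(h)=\sum_{i=1}^nY_i^2+2\sum_{1\le i<j\le n}a_{j-i}Y_iY_j+E_n .
\]
Substitute \eqref{tele} for $Y_j$ in the double sum, with $k=j-i$ in the forecast term and $\ell=j-t$ in the revisions. Writing $U_i=\sum_{k\ge1}H_{i,k}$, we get
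\begin{equation}\label{decomp}
n\Delta_n=2M_n(a)+2B_n+T_n+E_n,
\end{equation}
where
\begin{align*}
M_n(a)&=\sum_{\ell\ge0}\sum_{t=1}^{n-\ell}\Bigl(\sum_{i=1}^{t-1}a_{t+\ell-i}Y_i\Bigr)\xi_{t,\ell},\\
B_n&=\sum_{k\ge1}\sum_{i=1}^n\bigl(a_k\one_{\{i\le n-k\}}-1\bigr)Y_iH_{i,k},\\
T_n&=\sum_{t=1}^n\bigl(Y_t^2+2Y_tU_t-G_t^2\bigr).
\end{align*}
We bound the four terms in turn.

\medskip\noindent\emph{The fluctuation $M_n$.}
The sum in parentheses is $\F_{t-1}$-measurable, and by Lemma \ref{lem:sums}(a) its $L^{2p}$ norm is at most $C|a|_2$. Apply Lemma \ref{lem:sums}(b) and sum over $\ell$. This gives, for every fixed real sequence $a\in\ell^2$,
\begin{equation}\label{bM}
\|M_n(a)\|_p^*\le CN^s|a|_2 .
\end{equation}

\medskip\noindent\emph{The bias $B_n$.}
For each $k$, at most $k$ indices $i\le n$ satisfy $i>n-k$. Using \eqref{weights} for the other indices,
\begin{equation}\label{bB}
|B_n|\le Cb_n^q\sum_{k\ge1}k^q\sum_{i=1}^N|Y_iH_{i,k}|+\sum_{k\ge1}k\max_{1\le i\le N}|Y_iH_{i,k}| .
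\end{equation}
By \eqref{basic}, $\|Y_iH_{i,k}\|_p\le C\rho^k$. So the first series over $k$ has $L^p$ norm at most $CN$ and, by \eqref{maxsum}, the second has $L^p$ norm at most $CN^s$.

\medskip\noindent\emph{The diagonal $T_n$.}
Put $\xi_t=\sum_{\ell\ge0}\xi_{t,\ell}$ and $r_t=\sum_{\ell\ge0}r_{t,\ell}$. Since $\sum_{\ell\ge0}d_{t,\ell}=G_t$, summing the two expressions for $\xi_{t,\ell}$ gives
\[
\xi_t=Y_t+U_t-U_{t-1}=G_t+r_t .
\]
Hence $Y_t^2+2Y_tU_t=(U_{t-1}+\xi_t)^2-U_t^2$, and
\[
T_n=U_0^2-U_n^2+2\sum_{t=1}^nU_{t-1}\xi_t+\sum_{t=1}^nr_t(2G_t+r_t).
\]
By \eqref{basic}, $U_t$ and $G_t$ are bounded in $L^{2p}$, and $\|r_t\|_{2p}\le Ct^{-\alpha}$. Use \eqref{maxsum} for $U_0^2-U_n^2$, Lemma \ref{lem:sums}(b) summed over $\ell$ for the first sum, and $\sum_{t\le N}t^{-\alpha}\le CN^s$ for the second. The result is
\begin{equation}\label{bT}
\|T_n\|_p^*\le CN^s .
\end{equation}

\medskip\noindent\emph{The centering $E_n$.}
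Let $S_j=Y_1+\dots+Y_j$. For $0\le k<n$,
\[
n\gamma_n(k)-\sum_{j=1}^{n-k}Y_jY_{j+k}=\frac{n-k}{n^2}S_n^2-\frac{S_n}n(S_{n-k}+S_n-S_k),
\]
which is at most $4n^{-1}\max_{j\le N}S_j^2$ in absolute value. Also $\sum_{|k|<n}|w(kb_n)|\le1+2n^{1/2}|a|_2\le C(n/b_n)^{1/2}$, by \eqref{weights} and $b_n\le b_1$. Therefore
\begin{equation}\label{bE}
|E_n|\le C(nb_n)^{-1/2}\max_{j\le N}S_j^2 ,
\end{equation}
and this maximum has $L^p$ norm at most $CN$ by Lemma \ref{lem:sums}(a).

\medskip
Now take $N=n$ and insert \eqref{bM}--\eqref{bE} in \eqref{decomp}:
\[
n\|\Delta_n\|_p\le C\bigl(n^sb_n^{-1/2}+nb_n^q+n^s+n^{1/2}b_n^{-1/2}\bigr).
\]
Since $b_n\le b_1$ and $s\ge1/2$, the first term absorbs the last two. This proves \eqref{main}.\qed

\subsection{Proof of Theorem \ref{thm:as}}\label{pf:as}

The kernel satisfies W$(1)$, so the preceding estimates hold with $q=1$. Put $\tau_n=b_n+n^{s-1}b_n^{-1/2}$. We claim that
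\begin{equation}\label{block}
\Bigl\|\max_{m\le n\le2m}|\Delta_n|\Bigr\|_p\le C\tau_m,\qquad m\ge1.
\end{equation}
Take $N=2m$. By \eqref{slow}, $b_{j-1}\le(1+C/j)b_j$, so that $b_n\le b_m\le Cb_n$ for $m\le n\le2m$. Hence \eqref{bB}--\eqref{bE} show that the maximum of $|2B_n+T_n+E_n|$ over this range has $L^p$ norm at most $Cm\tau_m$.

It remains to treat $M_n(a^{(n)})$, whose weights change with $n$. Since $M_n(a)$ is linear in $a$,
\[
|M_n(a^{(n)})|\le|M_n(a^{(m)})|+\sum_{j=m+1}^{2m}|M_n(a^{(j)}-a^{(j-1)})|,\qquad m\le n\le2m.
\]
The $k$th entry of $a^{(j)}-a^{(j-1)}$ vanishes for $k\ge1/b_j$. For $k<1/b_j$ its absolute value is at most $Ck(b_{j-1}-b_j)\le C/j$. Thus $|a^{(j)}-a^{(j-1)}|_2\le Cm^{-1}b_m^{-1/2}$. Applying \eqref{bM} to each term on the right gives
\[
\Bigl\|\max_{m\le n\le2m}|M_n(a^{(n)})|\Bigr\|_p\le Cm^sb_m^{-1/2}\le Cm\tau_m ,
\]
and \eqref{block} follows from \eqref{decomp}.

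Finally, $\tau_m\le C\tau_n$ for $m\le n\le2m$, so \eqref{summable} implies $\sum_{i\ge0}\tau_{2^i}<\infty$. By \eqref{block}, the series $\sum_{i\ge0}\max_{2^i\le n\le2^{i+1}}|\Delta_n|$ has finite expectation. Its terms therefore tend to zero almost surely.\qed

\appendix
\section{A consequence of A1 and A2}

Estimates of the following kind are standard (see \cite{AM}). We include the proof.

\begin{lemma}\label{lem:basic}
Assume \textup{A1} and \textup{A2}. Let $\beta,h,p$ be as in Theorem \ref{thm:Lp}, with $\pi(h)=0$. Then \eqref{basic} holds for any $\rho\in(\rho_0,1)$.
\end{lemma}

\begin{proof}
By \eqref{drift}, $\E V(X_t)\le\lambda\E V(X_{t-1})+K$, so $\sup_t\E V(X_t)<\infty$. As $V\ge1$ and $2p(\beta+\eta)\le1$, the variables $V^{\beta}(X_t)$ and $V^{\beta+\eta}(X_t)$ are bounded in $L^{2p}$. By \eqref{ergo}, $|P_\theta^\ell h|\le C\rho_0^\ell V^\beta$ for all $\theta$, which gives the first two bounds in \eqref{basic}.

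For the third, write
\[
\bigl(P_\theta^\ell-P_{\theta'}^\ell\bigr)h=\sum_{i=0}^{\ell-1}P_\theta^if_i,
\qquad f_i=(P_\theta-P_{\theta'})P_{\theta'}^{\ell-1-i}h .
\]
Here $|f_i|_{V^\beta}\le C\rho_0^{\ell-1-i}D_\beta(\theta,\theta')$, and $\pi(f_i)=0$ because both kernels preserve $\pi$. Applying \eqref{ergo} to each $f_i$ gives
\[
\bigl|(P_\theta^\ell-P_{\theta'}^\ell)h\bigr|_{V^\beta}\le C\ell\rho_0^{\ell-1}D_\beta(\theta,\theta')\le C\rho^\ell D_\beta(\theta,\theta').
\]
With \eqref{dimin}, this yields $|r_{t,\ell}|\le C\rho^\ell t^{-\alpha}V^{\beta+\eta}(X_t)$, and the third bound follows.
\end{proof}

\end{document}
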